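# The sharp signal threshold for change point inference in high-dimensional regression under temporal dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Wang, Zhao and Yu derived the limit law of change point estimators in sparse high-dimensional regression with dependent data. Their signal condition is at least quadratic in the sparsity, and they conjectured that it is necessary. We show that it is not. The same limit laws hold under a condition linear in the sparsity, with only $q>4$ moments. For a single vanishing jump, we determine the exact signal strength at which any estimator can attain the oracle limit law. Heavy tails and geometric dependence do not change this threshold.

## 1. Introduction

We observe
$$y_t=X_t^\top\beta_t+\epsilon_t,\qquad X_t\in\mathbb R^p,\quad t=1,\dots,n,$$
where $\beta_t\ne\beta_{t-1}$ exactly at $t=\eta_1<\dots<\eta_K$, and $K\ge1$. Put $\eta_0=1$ and $\eta_{K+1}=n+1$. With $|\cdot|$ the Euclidean norm, let
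$$\Psi_k=\beta_{\eta_k}-\beta_{\eta_k-1},\quad \kappa_k=|\Psi_k|,\quad v_k=\Psi_k/\kappa_k,\quad \Delta_k=\min(\eta_k-\eta_{k-1},\eta_{k+1}-\eta_k).$$
Let $\Delta=\min_k\Delta_k$ and $\kappa_{\min}=\min_k\kappa_k$. Each $\beta_t$ is $s$-sparse and each $\Psi_k$ is $d$-sparse, where $1\le s,d\le p$. One can always take $d=\min(2s,p)$. All these quantities may depend on $n$, and $a\gg b$ means $a/b\to\infty$.

### Known results

Xu, Wang, Zhao and Yu [1] assume that $K$ is fixed, that the functional dependence decays like $\exp(-cj^{\gamma_1})$, and that tails decay like $\exp(-cx^{\gamma_2})$. Put $1/\gamma=1/\gamma_1+2/\gamma_2$. Their main theorem gives the rate $O_P(\kappa_k^{-2})$ and the *oracle limit law*, meaning the limit law of least squares with known coefficients. It requires
$$\Delta\kappa_{\min}^2\gg s^{2/\gamma}\{\log(pn)\}^{4/\gamma-1}.\tag{1}$$
This is their Assumption 4b, which they conjecture to be necessary for inference. For consistency they need only their Assumption 4a, namely $\Delta\kappa_{\min}^2\gg\{s\log(pn)\}^{2/\gamma-1}$.

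Other work on this model treats detection and localisation.

- Rinaldo et al. [2] give localisation rates and lower bounds for independent data.
- Cho and Owens [3] obtain error $O(\kappa_k^{-2}s\log(pn))$ for Gaussian linear processes when $\Delta_k\kappa_k^2\gtrsim s\log(pn)$.
- Cho, Kley and Li [4] remove the sparsity of $\beta_t$ by scanning the covariances of $X_t$ and $y_t$.
- Cho and Li [5] find the sparse and dense detection boundaries, up to logarithms, for one change in independent Gaussian data.
- Qian et al. [6] prove localisation bounds by cross-fitting.

To my knowledge, (1) remains the best available condition for a limit law in this model. Quadratic conditions also appear in limit theorems for sparse mean changes [7] and for general moment changes [8].

### What is new

**A linear signal condition.** The table lists the quantity that $\Delta\kappa_{\min}^2$ must dominate for the limit law to hold.

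| Data | Condition (1) | This paper |
|---|---|---|
| independent, sub-Gaussian | $s^2\log^3(pn)$ | $s\log(pn)$ |
| Gaussian AR(1) | $s^4\log^7(pn)$ | $s\log(pn)$ |
| geometric dependence, exponential tails | $s^6\log^{11}(pn)$ | $s\log(pn)$ |
| geometric dependence, $q>4$ moments | not covered | $s\log(pn)$ |

Theorem 1 is finer than the last column, since its signal conditions involve $d$ in place of $s$. It also allows growing $K$ and polynomially decaying dependence, and it gives confidence intervals.

**The exact threshold.** For one vanishing jump with $\Delta\asymp n$, Theorem 3 shows that the oracle law is attainable if and only if
$$n\kappa_1^2\gg d\log(ep/d)\quad\text{and}\quad n\gg s\log(ep/s).$$
The necessity statement applies to every estimator.

The estimator combines known devices. These are covariance scanning [4], shortest-interval selection [9], projection after sample splitting [10], median-of-means (see [11]), and hard thresholding at an enlarged sparsity level [12]. Two further arguments handle dependence. A short renewal argument (Lemma 5) gives sub-Gaussian deviations for median-of-means, with no logarithmic loss under geometric dependence. A small Gaussian perturbation, in the spirit of adaptive data analysis [13], decouples the estimated direction from the data near the change.

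## 2. Results

Fix $q>4$ and $D\ge2$. Fix a concave, nondecreasing, unbounded function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(x)\le x$. Put $\nu=q/2$ and $\theta=1-4/q$. Constants $C$ depend only on $q$ and $D$.

**Assumption (A).** We have $Z_t=(X_t^\top,\epsilon_t)^\top=G_n(\xi_t,\xi_{t-1},\dots)$ with i.i.d. innovations $\xi_t$. Also $EZ_t=0$, $EX_t\epsilon_t=0$, and $\Sigma=EX_tX_t^\top\succeq D^{-2}I$. Let $Z_j^*$ be $Z_j$ with $\xi_0$ replaced by an independent copy. The functional dependence coefficients [14] satisfy
$$\delta_j:=\sup_{|u|=1}\|u^\top(Z_j-Z_j^*)\|_q,\qquad \sum_{j\ge i}\delta_j\le De^{-\phi(i)}\quad(i\ge0).$$

This implies $\|u^\top Z_t\|_q\le D$ for unit $u$ (see Lemma 4), and hence $\Sigma\preceq D^2I$.

Choose $\omega=\omega_n\ge e$ with $\omega p/d\to\infty$. Define the *memory length* $m$ as the least positive integer with
$$\phi(m)\ge(30/\theta)\log Q,\qquad Q:=\omega pn/m.$$
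If $\phi(x)\asymp x^{\gamma_1}$ for large $x$, then $m\lesssim\log^{1/\gamma_1}(\omega pn)$. If $\phi(x)=A\log(1+x)$ for large $x$, then $m\lesssim(\omega pn)^{30/(30+A\theta)}$.

We assume one of two conditions on the size of the coefficients.

- **(B1)** $\max_t|\beta_t|\le D$.
- **(B2)** $\max_t|\beta_t-\beta_1|\le D$ and $\eta_1\gg sm$. Here $|\beta_1|$ is arbitrary.

Let $k=k_n$ index the change of interest, and let $C_0=C_0(q,D)$ be sufficiently large. The signal conditions are as follows.

- **(S1)** $\Delta\gg m$, and $\Delta_j\kappa_j^2\ge C_0\,d\log\{\omega pn/(d\Delta_j)\}$ for every $j$.
- **(S2)** $\Delta_k\kappa_k^2\gg d\log(ep/d)$.
- **(S3)** $\Delta_k\gg s\log(ep/s)$.

Throughout, $\mathbb W$ is a two-sided standard Brownian motion.

**Theorem 1.** Assume (A), one of (B1) and (B2), and (S1)–(S3). The estimator of Section 3 has the following properties.

**(i)** $P(\hat K=K)\to1$ and $\kappa_k^2|\tilde\eta_k-\eta_k|=O_P(1)$.

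**(ii)** Let $V_t=\epsilon_tv_k^\top X_t$. If $\kappa_k\to0$, $v_k^\top\Sigma v_k\to\varpi$ and $4\sum_{j\in\mathbb Z}\operatorname{Cov}(V_0,V_j)\to\sigma^2$, then
$$\kappa_k^2(\tilde\eta_k-\eta_k)\Rightarrow\arg\min_{x\in\mathbb R}\{\varpi|x|+\sigma\mathbb W(x)\}.$$

**(iii)** Suppose $\kappa_k\to\varrho>0$ and $(\epsilon_t,v_k^\top X_t)_t$ converges in finite-dimensional distributions to $(\epsilon_t^\infty,\chi_t)_t$. Put
$$\mathbb F(r)=\sum_{t=0}^{r-1}(\varrho^2\chi_t^2+2\varrho\epsilon_t^\infty\chi_t)\quad(r\ge0),\qquad \mathbb F(r)=\sum_{t=r}^{-1}(\varrho^2\chi_t^2-2\varrho\epsilon_t^\infty\chi_t)\quad(r<0).$$
If $\mathbb F$ has an almost surely unique minimiser, then $\tilde\eta_k-\eta_k\Rightarrow\arg\min_{r\in\mathbb Z}\mathbb F(r)$.

**(iv)** In case (ii) with $\sigma>0$, the statistics $\bar U_\pm$ and $\hat\sigma$ of Section 3 satisfy
$$\frac{(\bar U_+-\bar U_-)^2}{\hat\sigma^2}(\tilde\eta_k-\eta_k)\Rightarrow\arg\min_x\{|x|+\mathbb W(x)\}.$$
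This pivot gives asymptotically exact confidence intervals.

**(v)** Under (B1), a variant of the estimator needs neither (S3) nor any sparsity of $\beta_t$. It satisfies (i), (ii) and (iv), with $V_t$ replaced by the centred version of $(v_k^\top X_t)\{\epsilon_t+X_t^\top(\beta_{\eta_k}+\beta_{\eta_k-1})/2\}$.

**Corollary 2.** Under Assumptions 1–3 of [1], statements (i)–(iv) hold whenever
$$\Delta\kappa_{\min}^2\gg s\log(pn)\qquad\text{and}\qquad\Delta\gg s\log^{1/\gamma_1}(pn).$$
The second condition is redundant when $\gamma_1\ge1$. Both conditions follow from Assumption 4a of [1].

For the converse, let $2\le d\le s\le p$ and $\kappa=\kappa_n\to0$. Let $\mathcal P_n$ consist of the models in which:

- the $Z_t$ are i.i.d. $N(0,I_{p+1})$;
- there is one change, at $\eta\in\mathcal I:=\mathbb Z\cap[n/3,2n/3]$;
- the coefficients $\beta_-$ and $\beta_+$ before and after the change are $s$-sparse with norm at most 1;
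- $\Psi=\beta_+-\beta_-$ is $d$-sparse with norm $\kappa$.

In these models the oracle law is that of $\mathcal Z=\arg\max_x\{\mathbb W(x)-|x|/2\}$.

**Theorem 3.** The following are equivalent.

(a) Some possibly randomised estimator $\hat\eta\in\{1,\dots,n\}$ satisfies $\kappa^2(\hat\eta-\eta)\Rightarrow\mathcal Z$ along every sequence of models in $\mathcal P_n$.

(b) $n\kappa^2\gg d\log(ep/d)$ and $n\gg s\log(ep/s)$.

Under (b), Theorem 1 also applies when the Gaussian process is replaced by any process satisfying (A) with linear $\phi$.

## 3. The estimator

Intervals are sets of integers. Write $\|x\|_{(l)}$ for the Euclidean norm of the $l$ largest entries of $x$ in absolute value. Let $H_l$ keep the $l^*=\min(p,\lceil D^8+1\rceil l)$ largest entries in absolute value and set the others to zero.

For vectors $(A_t)_{t\in I}$, take $B$ consecutive blocks of length $\lfloor|I|/B\rfloor$ from the start of $I$. Let $\operatorname{MOM}_{I,B}(A_t)$ be the coordinatewise lower median of the block means. Put
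$$\hat\mu_{I,B}(b)=\operatorname{MOM}_{I,B}\big(X_t(y_t-X_t^\top b)\big).$$

The procedure starts from an *anchor* $b^0$. This is a function of $(\xi_i)_{i\le-m}$ with $P(\max_t|\beta_t-b^0|\le D)\to1$. Under (B1) take $b^0=0$. Section 6 constructs an anchor under (B2).

**Stage 1: detection.** For each power of two $h\in[m,n]$, set
$$B_h=\Big\lceil\frac2\theta\log\frac{\omega pn}{dh}\Big\rceil,\qquad \lambda_h=4C_1(D+1)\sqrt{dB_h/h},$$
with $C_1$ from Lemma 6. Consider each triple of consecutive cells $(jh,(j+1)h]$ inside the sample. Flag the triple if its outer cells $I,I'$ satisfy
$$\|\hat\mu_{I,B_h}(b^0)-\hat\mu_{I',B_h}(b^0)\|_{(d)}>\lambda_h.$$
Go through the flagged triples in order of increasing length. Keep a triple if it is disjoint from all those already kept. The rounded midpoints of the kept triples are $\hat\eta_1<\dots<\hat\eta_{\hat K}$.

**Stage 2: training.** Define $\hat\Delta_k$ from these estimates as $\Delta_k$ is defined from the $\eta_j$. Let $h$ be the power of two in $(\hat\Delta_k/20,\hat\Delta_k/10]$. Let $a$ be a multiple of $h$ nearest to $\hat\eta_k$. Set
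$$\mathsf C_j=(a+jh,a+(j+1)h],\qquad B_{(l)}=\lceil\theta^{-1}\log(ep/l)\rceil.$$
Draw $\zeta\sim N(0,I_p)$ independently of the innovations, and put
$$\hat g=\hat\mu_{\mathsf C_3,B_{(d)}}(b^0)-\hat\mu_{\mathsf C_{-5},B_{(d)}}(b^0)+h^{-1/2}\zeta.$$
Let
$$T=\Big\lfloor\Big(\frac{h}{\max\{m,\ d\log(ep/d),\ s\log(ep/s)\}}\Big)^{1/4}\Big\rfloor.$$
Take $2T$ consecutive intervals of length $\lfloor h/(2T)\rfloor$ from the start of $\mathsf C_{-4}$. Call the even-numbered ones $I_1,\dots,I_T$. Starting from $\psi_0=0$ and $b_0=b^0$, compute
$$\psi_i=H_d\Big(\psi_{i-1}+D^{-2}\big\{\hat g-\operatorname{MOM}_{I_i,B_{(d)}}(X_tX_t^\top\psi_{i-1})\big\}\Big),$$
$$b_i=H_s\big(b_{i-1}+D^{-2}\hat\mu_{I_i,B_{(s)}}(b_{i-1})\big).$$
Set $\hat v=\psi_T/|\psi_T|$ and $\hat b=b_T+\psi_T/2$. For the variant in (v), set $\hat b=0$ and omit the $s$-term from $T$.

**Stage 3: refinement.** On the window $W=(a-2h,a+2h]$, let
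$$U_t=(\hat v^\top X_t)(y_t-X_t^\top\hat b).$$
Let $\bar U_-$ and $\bar U_+$ be its averages over $\mathsf C_{-2}$ and $\mathsf C_1$, and let $\hat c=(\bar U_-+\bar U_+)/2$. Define
$$\tilde\eta_k\in\arg\min_{\tau\in W}\sum_{t\in W,\ t<\tau}(U_t-\hat c).$$
Finally, cut $\mathsf C_{-2}$ into batches of length $L=\lfloor\sqrt h\rfloor$, discarding the remainder. Let $\hat\sigma^2$ be the average over batches $J$ of $4L^{-1}\{\sum_{t\in J}(U_t-\bar U_-)\}^2$.

If any step is undefined, return $\hat\eta_k$. Given the anchor, the procedure uses $O(np\log n)$ operations.

## 4. Tools

In Sections 4–6, $n$ is large. Since $m=o(n)$, we have $Q/p\to\infty$. The first lemma is a standard martingale bound in the style of [14].

**Lemma 4.** Let $V_t=f(\xi_t,\xi_{t-1},\dots)$ be centred, with $L^\nu$ dependence coefficients $\delta_j(V)$. Let $J$ be an interval, $S=\sum_{t\in J}V_t$, $i_0\in\mathbb Z$ and $g=(\min J-i_0)_+$. Then
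$$\|S-E[S\mid\xi_i,\ i>i_0]\|_\nu\le C\sqrt{|J|}\sum_{j\ge g}\delta_j(V).$$

*Proof.* The difference is the sum over $i\le i_0$ of the terms $E[S\mid\xi_j,j\ge i]-E[S\mid\xi_j,j>i]$. These are martingale differences in reversed time. The $i$th has norm at most $c_i=\sum_{t\in J,\,t\ge i}\delta_{t-i}(V)$. With $\Theta=\sum_{j\ge g}\delta_j(V)$, we have $c_i\le\Theta$ and $\sum_{i\le i_0}c_i\le|J|\Theta$. Burkholder's inequality bounds the norm by $C(\sum c_i^2)^{1/2}\le C\sqrt{|J|}\,\Theta$. ∎

Taking $i_0\ge\max J$ bounds $\|S\|_\nu$. The same decomposition in $L^q$, with the triangle inequality, gives $\|u^\top Z_t\|_q\le D$.

Put $M_t=Z_tZ_t^\top-EZ_tZ_t^\top$ and $M(J)=\sum_{t\in J}M_t$. For fixed unit vectors $x,z$, Hölder's inequality gives $\delta_j(x^\top M_\cdot z)\le2D\delta_j$.

For an interval $I$, let $I^+=(\min I-m,\max I]$. Call a random vector **$I$-free** if it is a function of $\zeta$ and $(\xi_i)_{i\notin I^+}$. The anchor is $I$-free for every $I\subset[1,n]$.

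For $J\subset I$, let $M^I(J)=E[M(J)\mid\xi_i,\ i\in I^+]$. This matrix is independent of all $I$-free vectors. Apply Lemma 4 to each entry and use $(p+1)e^{-\phi(m)}\le CQ^{-2}$. This gives
$$\big\|\,\|M(J)-M^I(J)\|_F\,\big\|_\nu\le CQ^{-2}\sqrt{|J|}.\tag{2}$$
Hence $\|x^\top M(J)z\|_\nu\le C\sqrt{|J|}$ for $I$-free $x,z$ of norm at most 1. For such $x,z$ we also have
$$\Big\|\max_{J'\subset J}|x^\top M(J')z|\Big\|_\nu\le C\sqrt{|J|},\tag{3}$$
where the maximum is over subintervals. Indeed, each $J'$ is a disjoint union of dyadic intervals, with at most two of each length. Those of length $2^j$ contribute at most $C(|J|2^{-j})^{1/\nu}2^{j/2}$. These terms sum to at most $C\sqrt{|J|}$ because $\nu>2$.

**Lemma 5 (medians of dependent variables).** Let $(\Xi_i)_{i\in\mathbb Z}$ be independent. For $1\le i\le B$, let $Y_i$ be a centred function of $(\Xi_j)_{j\le i}$. Put $Y_{i,j}=E[Y_i\mid\Xi_{i-j+1},\dots,\Xi_i]$ and $Y_{i,0}=0$. Suppose
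$$E|Y_i-Y_{i,j}|\le\sigma_0e^{-5j}\qquad(0\le j<i\le B).$$
Then $P(|\operatorname{median}(Y_1,\dots,Y_B)|\ge300\sigma_0)\le e^{-B}$.

*Proof.* Let $\tau=300\sigma_0$ and
$$G_i=\exp\Big(4\sum_{j=1}^i\min(1,|Y_j|/\tau)\Big),\qquad G_0=1.$$
Put $A_{i,j}=|Y_{i,j}-Y_{i,j-1}|$ for $1\le j<i$, and $A_{i,i}=|Y_i-Y_{i,i-1}|$. Then $|Y_i|\le\sum_{j=1}^iA_{i,j}$ and $EA_{i,j}\le2\sigma_0e^{-5(j-1)}$. Moreover, $A_{i,j}$ is independent of $G_{i-j}$.

We have $e^{4x}-1\le e^4x$ on $[0,1]$, and $G_{i-1}\le e^{4(j-1)}G_{i-j}$. Therefore
$$G_i-G_{i-1}\le\tau^{-1}\sum_{j=1}^ie^{4j}G_{i-j}A_{i,j}.$$
Take expectations and use $EG_{i-j}\le EG_{i-1}$:
$$EG_i\le EG_{i-1}\Big(1+\frac{2e^5}{300}\sum_{j\ge1}e^{-j}\Big)\le2EG_{i-1}.$$
If the median has absolute value at least $\tau$, so do at least half of the $Y_i$. In that case $G_B\ge e^{2B}$. Markov's inequality gives the bound $2^Be^{-2B}\le e^{-B}$. ∎

**Lemma 6.** Let $N=|I|\ge m$ and $1\le B\le(3/\theta)\log Q$. Let $w=(w_X,w_\epsilon)\in\mathbb R^{p+1}$ be $I$-free, and put
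$$\mathcal E=\operatorname{MOM}_{I,B}(X_tZ_t^\top w)-\Sigma w_X.$$
There is $C_1=C_1(q,D)$ such that, for each $1\le l\le p$,
$$\|\mathcal E\|_{(l)}\le C_1|w|\sqrt{lB/N}\,(1+R),\qquad ER^2\le(p/l)e^{-\theta B}+BQ^{-4}.\tag{4}$$
Let $\mathcal E'$ be obtained from $\mathcal E$ by replacing $M(J)$ with $M^I(J)$ in every block $J$. Then
$$|\mathcal E-\mathcal E'|\le|w|R',\qquad E(R')^2\le CB^2Q^{-4}/N.\tag{5}$$

*Proof.* By homogeneity we may assume $|w|=1$. Call the blocks $J_1,\dots,J_B$ and their length $L$. Since $N\ge\phi(N)\ge10B$, we have $L\ge N/(2B)$. Concavity then gives $\phi(jL)\ge5j$ for $0\le j\le B$.

The median is 1-Lipschitz for the maximum norm. Hence
$$|\mathcal E-\mathcal E'|^2\le L^{-2}\sum_i\|M(J_i)-M^I(J_i)\|_F^2,$$
and (2) proves (5).

Condition on $w$, fix a coordinate $c$, and let $Y_i=L^{-1}(M^I(J_i)w)_c$. Group the innovations into blocks $\Xi_i$ of length $L$, aligned with the $J_i$. Lemma 4 and Jensen's inequality give
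$$E|Y_i-Y_{i,j}|\le CL^{-1/2}e^{-\phi((j-1)_+L)}\le CL^{-1/2}e^{-5j}\qquad(0\le j<i).$$
Lemma 5 yields $P(|\mathcal E'_c|>\tau)\le e^{-B}$ with $\tau=CL^{-1/2}$.

Also $|\mathcal E'_c|^\nu\le(2/B)\sum_i|Y_i|^\nu$, so $\|\mathcal E'_c\|_\nu\le CL^{-1/2}$. Since $1-2/\nu=\theta$, Hölder's inequality gives
$$E\big[(\mathcal E'_c)^2\,1\{|\mathcal E'_c|>\tau\}\big]\le CL^{-1}e^{-\theta B}.$$
Now (4) follows from
$$\|\mathcal E\|_{(l)}\le\sqrt l\,\tau+\Big(\sum_c(\mathcal E'_c)^2\,1\{|\mathcal E'_c|>\tau\}\Big)^{1/2}+|\mathcal E-\mathcal E'|.\qquad∎$$

**Lemma 7 (compare [12]).** Let $x$ be $l$-sparse, and let $z=x_0+D^{-2}\{\Sigma(x-x_0)+\mathcal E\}$ for arbitrary vectors $x_0,\mathcal E$. Then
$$|H_l(z)-x|\le(1-D^{-8})|x_0-x|+C\|\mathcal E\|_{(l)}.$$

*Proof.* Let $S$ be the set of $l^*$ retained coordinates, and let $J=S\cup\operatorname{supp}x$. If $l^*=p$, then $J\setminus S$ is empty. Otherwise $|J\setminus S|\le l$ and $|S\setminus\operatorname{supp}x|\ge D^8l$. In absolute value, each entry of $z$ on the first set is at most each entry on the second. In both cases $|z_{J\setminus S}|\le D^{-4}|(z-x)_J|$, so
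$$|H_l(z)-x|\le(1+D^{-4})|(z-x)_J|.$$
Finally, $z-x=(I-D^{-2}\Sigma)(x_0-x)+D^{-2}\mathcal E$, where $\|I-D^{-2}\Sigma\|_{\rm op}\le1-D^{-4}$, and $|J|\le Cl$. ∎

## 5. Proof of Theorem 1, given an anchor

### Step 1: detection

Apply (4) to each cell on which $\beta_t$ is constant, with $w=(\beta_t-b^0,1)$. The probability that $R>1$ for some such cell is at most
$$\sum_h\frac nh\Big\{\frac pd\Big(\frac{dh}{\omega pn}\Big)^2+B_hQ^{-4}\Big\}\le\frac{2d}{\omega^2p}+CQ^{-3}\log Q\to0.$$
So, with probability tending to one, each such cell estimates $\Sigma(\beta_t-b^0)$ to within $\lambda_h/2$ in $\|\cdot\|_{(d)}$. On this event every flagged triple contains a change point.

For each $j$, take the power of two $h\in(\Delta_j/1200,\Delta_j/600]$. It exceeds $m$. Consider the triple whose middle cell contains $\eta_j$. Since $v_j$ is $d$-sparse, (S1) with $C_0$ large gives
$$\|\Sigma\Psi_j\|_{(d)}\ge v_j^\top\Sigma\Psi_j\ge D^{-2}\kappa_j>2\lambda_h.$$
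So this triple is flagged. Either it is kept, or it meets a kept triple that is no longer. In either case that kept triple lies within distance $\Delta_j/100$ of $\eta_j$. It contains a change point, so it contains $\eta_j$ and no other.

Kept triples are disjoint, so they correspond one-to-one with the change points. Thus, with probability tending to one,
$$\hat K=K\quad\text{and}\quad|\hat\eta_j-\eta_j|\le\Delta_j/200\ \text{ for all }j.$$

On this event the pair $(a,h)$ of Stage 2 satisfies
$$\Delta_k/21<h<\Delta_k/9,\qquad |a-\eta_k|<3h/4.\tag{6}$$
At most four pairs, with $h$ a power of two and $a\in h\mathbb Z$, satisfy (6). It therefore suffices to prove each $o_P$ or $O_P$ bound below for a *deterministic* sequence of such pairs. A union bound then covers the selected pair.

Drop the index $k$ from $\eta,\kappa,v,\Psi$. Write $\beta_-$ and $\beta_+$ for the coefficients before and after the change, and $\bar\beta$ for their average. By (6), $\beta_t=\beta_-$ on $\mathsf C_{-5},\dots,\mathsf C_{-2}$, and $\beta_t=\beta_+$ on $\mathsf C_1,\mathsf C_2,\mathsf C_3$. The anchor property gives $\kappa\le2D$. Hence $T\to\infty$ by (S1)–(S3).

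### Step 2: decoupling

The data in $\mathsf C_3$ depend on the innovations in $W$. Hard thresholding is discontinuous, so a small coupling error in the data does not by itself give a small error in $\hat v$. The perturbation $\zeta$ deals with this.

Let $\hat g'$ be $\hat g$ with the error $\mathcal E$ of the $\mathsf C_3$ term replaced by $\mathcal E'$ from Lemma 6. Given all the innovations $\xi$, both vectors are Gaussian with covariance $h^{-1}I$. By (5), the total variation distance between the laws of $(\xi,\hat g)$ and $(\xi,\hat g')$ is at most
$$E\min(1,\sqrt h\,|\mathcal E-\mathcal E'|)\to0.$$
All later statistics are functions of $(\xi,\hat g)$. We may therefore run the procedure with $\hat g'$ in place of $\hat g$.

The vector $\hat g'$ depends only on $\zeta$ and on the $\xi_i$ with $i\le a-4h$ or $i>a+2h$. The odd-numbered intervals in $\mathsf C_{-4}$, and the cell $\mathsf C_{-3}$, have length at least $m$. Consequently $\psi_{i-1}$ and $b_{i-1}$ are $I_i$-free, and $\hat v$ and $\hat b$ are $W$-free.

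### Step 3: training

Convexity gives $\exp\{\|\zeta\|_{(d)}^2/(4d)\}\le d^{-1}\sum_je^{\zeta_j^2/4}$. Hence $E\|\zeta\|_{(d)}^2\le Cd\log(ep/d)$. With Lemma 6 and (S2),
$$\|\hat g'-\Sigma\Psi\|_{(d)}=O_P\big(\sqrt{d\log(ep/d)/h}\big)=o_P(\kappa).$$

For $l\in\{s,d\}$ we have $lB_{(l)}/|I_i|\le CT^{-3}$, and $ER^2\le2$ in (4). By Markov's inequality, each of the $2T$ median-of-means evaluations satisfies $\|\mathcal E\|_{(l)}\le T^{-1/2}|w|$ except with probability $CT^{-2}$. So all of them do, with probability tending to one.

In these evaluations $w$ is $(\psi_{i-1},0)$ or $(\beta_--b_{i-1},1)$. Lemma 7 gives
$$|\psi_i-\Psi|\le(1-D^{-8}+CT^{-1/2})|\psi_{i-1}-\Psi|+CT^{-1/2}\kappa+C\|\hat g'-\Sigma\Psi\|_{(d)},$$
$$|b_i-\beta_-|\le(1-D^{-8}+CT^{-1/2})|b_{i-1}-\beta_-|+CT^{-1/2}.$$
Iterating, we get $|\psi_T-\Psi|=o_P(\kappa)$ and $|b_T-\beta_-|=o_P(1)$. Put $b^\circ=\bar\beta$ for the main estimator and $b^\circ=0$ for the variant in (v). In both cases,
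$$|\hat v-v|+|\hat b-b^\circ|=o_P(1).\tag{7}$$

### Step 4: comparison with the oracle contrast

Set
$$\hat u=(\hat v,0),\quad u=(v,0),\quad\hat w_\pm=(\beta_\pm-\hat b,1),\quad w_\pm=(\beta_\pm-b^\circ,1),\quad c_*=\hat v^\top\Sigma(\bar\beta-\hat b).$$
On the two sides of $\eta$,
$$U_t=c_*\pm\tfrac\kappa2\hat v^\top\Sigma v+\hat u^\top M_t\hat w_\pm.$$
By (3), (7) and $h\kappa^2\to\infty$,
$$\hat c-c_*=O_P(h^{-1/2})=o_P(\kappa),\qquad \bar U_+-\bar U_-=\kappa\{v^\top\Sigma v+o_P(1)\}.\tag{8}$$
Centring by $\hat c$ removes the drift caused by the error in $\hat b$. This is why (7) suffices and (S3) does not involve $\kappa$.

Let $J_r=[\eta,\eta+r)$ for $r\ge0$ and $J_r=[\eta+r,\eta)$ for $r<0$. Let $\pm$ denote the sign of $r$. Let $F(r)$ be $2\kappa$ times the increase of the Stage 3 objective from $\tau=\eta$ to $\tau=\eta+r$. Then
$$F(r)=\kappa^2|r|\,\hat v^\top\Sigma v+2\kappa r(c_*-\hat c)\pm2\kappa\,\hat u^\top M(J_r)\hat w_\pm.$$
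Define
$$F^\circ(r)=\kappa^2|r|\,v^\top\Sigma v\pm2\kappa\,u^\top M(J_r)w_\pm.$$
This process does not depend on $(a,h)$. When $b^\circ=\bar\beta$, it is exactly the oracle least squares contrast:
$$F^\circ(r)=\sum_{t\in J_r}\{\kappa^2(v^\top X_t)^2\pm2\kappa\epsilon_tv^\top X_t\}.\tag{9}$$

Let $x,z$ be $W$-free with norm at most 1. Apply (3) on each range $2^{j-1}<1+\kappa^2|r|\le2^j$. This gives
$$E\sup_{r:\,\eta+r\in W}\frac{\kappa|x^\top M(J_r)z|}{(1+\kappa^2|r|)^{3/4}}\le C\sum_{j\ge1}2^{j/2-3(j-1)/4}\le C.\tag{10}$$
For deterministic $x,z$, the supremum may be taken over all $r\in\mathbb Z$.

Write $\hat u^\top M\hat w-u^\top Mw=(\hat u-u)^\top M\hat w+u^\top M(\hat w-w)$, and apply (10) to the normalised vectors. With (7) and (8), we obtain
$$\sup_{r:\,\eta+r\in W}\frac{|F(r)-F^\circ(r)|}{1+\kappa^2|r|}=o_P(1).\tag{11}$$
Also, uniformly in $r\in\mathbb Z$,
$$F^\circ(r)\ge D^{-2}\kappa^2|r|-O_P(1)(1+\kappa^2|r|)^{3/4}.\tag{12}$$
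By Steps 1 and 2, (8) and (11) hold for the actual estimator. Since $F(\tilde\eta-\eta)\le F(0)=0$, (11) and (12) prove (i).

### Step 5: limit laws

We use the argmax theorem [15, Theorem 3.2.2]. It says that tight minimisers converge in law if the contrasts converge in law uniformly on compact sets, and the limit is continuous with an almost surely unique minimiser. Statement (iii) follows at once from (9), (11) and stationarity.

Now let $\kappa\to0$. Put $w_0=(\bar\beta-b^\circ,1)$. The variable $V_t$ in (ii), or in (v), equals $u^\top M_tw_0$. Since $|w_\pm-w_0|=\kappa/2$, (10) lets us replace $w_\pm$ by $w_0$ in $F^\circ$. It remains to prove the invariance principle for the array $(V_t)$.

Tightness follows from Kolmogorov's criterion, because $\|\sum_{t\in J}V_t\|_\nu\le C\sqrt{|J|}$ and $\nu>2$.

For the finite-dimensional laws, put $V_t^{(j)}=E[V_t\mid\xi_{t-j+1},\dots,\xi_t]$. Lemma 4 gives $\|V_t-V_t^{(j)}\|_\nu\le Ce^{-\phi(j)}$. Hence $\delta_i(V-V^{(j)})\le C\min(\delta_i,e^{-\phi(j)})$. For every $i_0\ge0$,
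$$\sum_i\delta_i(V-V^{(j)})\le C\big(i_0e^{-\phi(j)}+e^{-\phi(i_0)}\big).$$
So this sum tends to zero as $j\to\infty$, uniformly in $n$. By Lemma 4, the normalised partial sums of $V$ and $V^{(j)}$ are then uniformly close in $L^2$.

For fixed $j$, the central limit theorem for $j$-dependent stationary arrays with bounded $\nu$th moments applies to $V^{(j)}$, along subsequences where its long-run variance converges. Letting $j\to\infty$ gives the Gaussian finite-dimensional limits with variance parameter $\sigma^2/4$.

Thus $F^\circ(\lfloor x\kappa^{-2}\rfloor)\Rightarrow\varpi|x|+\sigma\mathbb W(x)$ on compact sets, which proves (ii). The same approximation gives
$$L^{-1}\operatorname{Var}(V_1+\dots+V_L)\to\sigma^2/4\quad\text{whenever }L=L_n\to\infty.\tag{13}$$

### Step 6: studentisation

On $\mathsf C_{-2}$,
$$U_t-\bar U_-=\hat u^\top M_t\hat w_--h^{-1}\hat u^\top M(\mathsf C_{-2})\hat w_-.$$
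The statistic $\hat\sigma$ is a seminorm of this sequence. Removing the last term changes it by $O_P(\sqrt{L/h})=o_P(1)$. By (3) and (7), replacing $(\hat u,\hat w_-)$ with $(u,w_0)$ also changes it by $o_P(1)$.

It remains to study the average of $4Y_J^2$ over batches $J$, where $Y_J=L^{-1/2}\sum_{t\in J}V_t$. The variables $Y_J'=E[Y_J\mid\xi_t,\ t\in J]$ are i.i.d. across batches and have bounded $\nu$th moments. Apply Lemma 4 separately to the first $\lceil\sqrt L\rceil$ terms of a batch and to the rest. This gives
$$\|Y_J-Y_J'\|_2\le C\big(L^{-1/4}+e^{-\phi(\sqrt L)}\big)\to0.$$
The weak law of large numbers and (13) give $\hat\sigma^2\to\sigma^2$ in probability. Now (iv) follows from (ii), (8) and Brownian scaling.

The variant in (v) never computes the $b_i$, so its proof uses neither $s$ nor (S3). ∎

## 6. Coefficients of arbitrary size

Assume (B2). Let
$$l=\lceil128D^4s\rceil+1,\qquad B=\lceil5l\log Q\rceil,\qquad L=L_0\lceil m/\log Q\rceil,$$
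where $L_0=L_0(q,D)$ is a large integer. Then $N_0:=BL=O(sm)=o(\eta_1)$.

Let $\hat\Sigma=N_0^{-1}\sum_{t\le N_0}X_tX_t^\top$ and $\|b\|_*=\sum_j\hat\Sigma_{jj}^{1/2}|b_j|$. Solve the convex program
$$b^0\in\arg\min\Big\{\|b\|_*:\ N_0^{-1}\sum_{t\le N_0}(y_t-X_t^\top b)^2\le2D^2\Big\},$$
and take $b^0=0$ if it is infeasible.

**Lemma 8.** $P(|b^0-\beta_1|\le12D^2)\to1$.

*Proof.* We first bound $\hat\Sigma$ from below on sparse vectors. Split $[1,N_0]$ into blocks $J_1,\dots,J_B$ of length $L$, and put
$$\tilde\Sigma_i=E\Big[L^{-1}\sum_{t\in J_i}X_tX_t^\top\ \Big|\ \xi_j,\ j\in J_i^+\Big]\succeq0.$$
Fix a unit vector $u$ and let $Y_i=u^\top(\tilde\Sigma_i-\Sigma)u$. These variables satisfy Lemma 5 with $\sigma_0=CL^{-1/2}$. Indeed, if $(j-1)L\ge m$, then $Y_{i,j}=Y_i$. Otherwise concavity gives $\phi((j-1)_+L)\ge5(j-1)$, and Lemma 4 applies.

For $L_0$ large, the median of the $u^\top\tilde\Sigma_iu$ is therefore at least $D^{-2}/2$, except with probability $e^{-B}$. Their average is then at least $D^{-2}/4$.

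The $l$-sparse unit vectors have a $Q^{-2}$-net of size at most $(3pQ^2)^l\le Q^{4l}$. The union bound over this net costs at most $Q^{-l}$. By (2), $\|\hat\Sigma-B^{-1}\sum_i\tilde\Sigma_i\|_F=o_P(1)$. Also $Q^{-2}\|\hat\Sigma\|_{\rm op}=O_P(pQ^{-2})=o_P(1)$. So, with probability tending to one,
$$u^\top\hat\Sigma u\ge c|u|^2\quad\text{for all }l\text{-sparse }u,\qquad c=D^{-2}/8.$$

We extend this bound to all vectors by Oliveira's transfer argument [16]. Given $x\ne0$, let $Y$ equal $\|x\|_*\operatorname{sign}(x_j)\hat\Sigma_{jj}^{-1/2}\mathbf e_j$ with probability $\hat\Sigma_{jj}^{1/2}|x_j|/\|x\|_*$. Then $EY=x$, and the average $\bar Y$ of $l$ independent copies is $l$-sparse. Expanding $E\,\bar Y^\top(\hat\Sigma-cI)\bar Y\ge0$ gives
$$x^\top\hat\Sigma x\ge c|x|^2-\|x\|_*^2/(l-1).\tag{14}$$

Let $S=\operatorname{supp}\beta_1$. By Lemma 4, with probability tending to one, $\beta_1$ is feasible and $\sum_{j\in S}\hat\Sigma_{jj}\le2D^2s$. Put $x=b^0-\beta_1$. Feasibility of both vectors gives $x^\top\hat\Sigma x\le8D^2$. Minimality gives $\|x\|_*\le2\|x_S\|_*$, and hence $\|x\|_*^2\le8D^2s|x|^2$. Now (14) yields $|x|^2\le128D^4$. ∎

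Discard the first $N_0+m$ observations and relabel time. Then $b^0$ is an anchor, with $D$ replaced by $13D^2$. The first spacing changes by a factor $1-o(1)$. We keep the original $n$ in the tuning parameters, since Section 5 uses it only as an upper bound on the sample size. This proves Theorem 1 under (B2).

**Proof of Corollary 2.** As in the proofs of [1], the covariate and noise innovations at time $t$ are treated as one i.i.d. innovation $\xi_t$. Assumptions 2 and 3 of [1] bound all moments and make the $L^4$ dependence coefficients decay like $\exp(-cj^{\gamma_1})$. The interpolation inequality $\|\cdot\|_5\le\|\cdot\|_4^{2/5}\|\cdot\|_6^{3/5}$ then gives (A) with $q=5$ and $\phi(x)=\min(x,c'x^{\min(\gamma_1,1)})$.

Take $\omega=n$ and $d=\min(2s,p)$. Then $m\lesssim\log^{\max(1,1/\gamma_1)}(pn)$. Since $K$ and the jump sizes are bounded, so is $\max_t|\beta_t-\beta_1|$. The two conditions of the corollary now imply (B2) and (S1)–(S3). They follow from Assumption 4a because $2/\gamma-1\ge\max(1,1/\gamma_1)$. ∎

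## 7. Proof of Theorem 3

Suppose (b) holds and $\phi$ is linear. Take $\log\omega=(n\kappa^2/d)^{1/2}$. Since $\log p\le s\log(ep/s)\ll n$, we have $m\lesssim\log(\omega pn)\ll n$. Conditions (B1) and (S1)–(S3) hold, so Theorem 1 applies. In $\mathcal P_n$ we have $\varpi=1$ and $\sigma=2$, which gives (a).

Now suppose (a) holds and (b) fails. Pass to a subsequence on which one of the two ratios in (b) is bounded. Since $\mathcal Z$ is unbounded, (a) forces $n\kappa^2\to\infty$. Convergence along every sequence is uniform over $\mathcal P_n$, so it also holds under any prior on $\mathcal P_n$. We regard any random seed of $\hat\eta$ as part of the data.

Write $\vartheta=(\beta_-,\Psi)$. Let $\ell_\vartheta(\tau)$ be the log-likelihood of a change at $\tau$, and let $\eta^\circ(\vartheta)$ be its maximiser over $\mathcal I$.

We first show that an estimator with the oracle law must asymptotically *equal* the oracle estimator. We then show that the data do not determine the oracle estimator.

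### Step 1: the oracle law forces the oracle estimator

Give $\vartheta$ any finitely supported prior, and let $\eta$ be uniform on $\mathcal I$ and independent of $\vartheta$. We claim that
$$\kappa^2|\hat\eta-\eta^\circ(\vartheta)|\to0\quad\text{in probability}.\tag{15}$$

We have $\ell_\vartheta(\eta+r)-\ell_\vartheta(\eta)=-F^\circ(r)/2$, with $F^\circ$ as in (9). The law of $F^\circ$ does not depend on $(\vartheta,\eta)$. On the scale $x=\kappa^2r$, this log-likelihood ratio converges to $\mathbb L(x)=\mathbb W(x)-|x|/2$. Its range of definition expands to $\mathbb R$ in probability.

Along a subsequence, this process and the two scaled errors $\kappa^2(\hat\eta-\eta)$ and $\kappa^2(\eta^\circ-\eta)$ converge jointly to $(\mathbb L,\hat x,\mathcal Z)$. Here $\mathcal Z=\arg\max\mathbb L$, and $\hat x$ has the same law as $\mathcal Z$.

Given the data and $\vartheta$, the posterior of $\eta$ is proportional to $e^{\ell_\vartheta}$. By (12), its tails on the scale $\kappa^{-2}$ are negligible in probability. So its rescaled density converges, jointly with the variables above, to $f=e^{\mathbb L}/\int e^{\mathbb L}$.

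For $\delta>0$, the probability that $\kappa^2|\hat\eta-\eta|\le\delta$ equals the expected posterior mass within $\delta\kappa^{-2}$ of $\hat\eta$. The same holds for $\eta^\circ$. Bounded convergence gives
$$E\int_{\hat x-\delta}^{\hat x+\delta}f=P(|\mathcal Z|\le\delta)=E\int_{\mathcal Z-\delta}^{\mathcal Z+\delta}f.$$
The variable $\mathcal Z$ has a bounded continuous density [17]. Divide by $2\delta$ and let $\delta\downarrow0$. Fatou's lemma, applied to the right side, shows that $E\max f=Ef(\mathcal Z)<\infty$. Dominated convergence then gives $Ef(\hat x)=E\max f$. The maximiser of $f$ is unique, so $\hat x=\mathcal Z$ almost surely. This proves (15).

### Step 2: the priors

We use a standard consequence of the Varshamov–Gilbert bounds [18, Lemmas 4.7 and 4.10]. There is an absolute constant $c_0>0$ with the following property. For $2\le l\le p$, there is a set $\mathcal U_l$ of $(l-1)$-sparse unit vectors supported on $\{2,\dots,p\}$, with pairwise distances at least $c_0$, such that $\log|\mathcal U_l|\ge c_0l\log(ep/l)$.

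*Case I: $n\kappa^2=O(d\log(ep/d))$.* Let $u$ be uniform on $\mathcal U=\mathcal U_d$, and set
$$\beta_-=0,\qquad\Psi=\kappa\big(\sqrt{1-\alpha^2}\,\mathbf e_1+\alpha u\big),\qquad S=\{1,\dots,p\}.$$

*Case II: $n=O(s\log(ep/s))$.* For a sufficiently small constant $\varepsilon\le1/200$, choose $\mathcal U\subset\mathcal U_s$ of size $\lfloor e^{\varepsilon n}\rfloor$. Let $u$ be uniform on $\mathcal U$, and set
$$\beta_-=\alpha u,\qquad\Psi=\kappa\mathbf e_1,\qquad S=\{1\}.$$

In both cases, $\Psi$ is supported on $S$ and $\beta_-$ vanishes on $S$.

For fixed $\eta$, compare each model with the one obtained by setting $u=0$. The Kullback–Leibler divergence is at most $n\alpha^2\kappa^2/2$ in Case I, and at most $n\alpha^2/2$ in Case II. So we can fix a constant $\alpha\in(0,1/2)$ for which the mutual information between $u$ and the data is at most $\frac12\log|\mathcal U|$.

### Step 3: a second draw from the posterior

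By averaging, (15) also holds conditionally on $\eta=\eta_*$, for some deterministic sequence $\eta_*$ in the middle half of $\mathcal I$. Fix $\eta=\eta_*$ from now on.

Draw $\vartheta'$ from the posterior of $\vartheta$, independently of $\vartheta$ given the data. Then $(\text{data},\vartheta')$ has the same law as $(\text{data},\vartheta)$. So (15) holds for both, and
$$\kappa^2|\eta^\circ(\vartheta)-\eta^\circ(\vartheta')|\to0\quad\text{in probability}.\tag{16}$$
We will contradict (16).

Let $\pi=P(u\ne u')$, and let $\mathsf h$ be the binary entropy. Fano's inequality gives $\mathsf h(\pi)+\pi\log|\mathcal U|\ge\frac12\log|\mathcal U|$. Since $|\mathcal U|\ge2$ and $\mathsf h(1/20)<0.2<0.45\log2$, we get $\pi>1/20$.

For $t<\eta_*$, put $\epsilon_t'=y_t-X_t^\top\beta_-'$. Like the $\epsilon_t$, these variables are i.i.d. standard normal. Let a bar denote the average over $t<\eta_*$, and set
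$$\rho_n=(v^\top v')\,\overline{\epsilon\epsilon'}.$$
We claim that, with $c=\alpha^2c_0^2/8$,
$$P(\rho_n\le1-c)\ge1/20-o(1).\tag{17}$$

In Case I, $\epsilon'=\epsilon$, and $v^\top v'\le1-\alpha^2c_0^2/2$ when $u\ne u'$. This gives (17).

In Case II, $v=v'$. Apply the bound $P(\chi^2_j<j/2)\le e^{-j/16}$, with $j=\eta_*-1\ge n/4$, to every pair in $\mathcal U$. Except with probability $e^{n/100-n/64}$, we have $\overline{(\epsilon-\epsilon')^2}\ge\alpha^2c_0^2/2$ whenever $u\ne u'$. Since $\overline{\epsilon^2}$ and $\overline{\epsilon'^2}$ tend to 1 in probability, (17) follows.

### Step 4: the two oracle estimators differ

Let $N=\lceil\kappa^{-2}\rceil=o(n)$. Let $\mathcal G$ be generated by $\vartheta$, $\vartheta'$ and all the data except the entries
$$X_{tj},\qquad\eta_*-N\le t<\eta_*,\quad j\in S.$$
These entries affect neither the responses nor the posterior, because $\beta_-$ vanishes on $S$. They are therefore i.i.d. standard normal and independent of $\mathcal G$.

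The residuals $\epsilon_t,\epsilon_t'$ are $\mathcal G$-measurable. So are the following maxima over $\tau\in\mathcal I$:
$$R=\max_{\tau\ge\eta_*}\{\ell_\vartheta(\tau)-\ell_\vartheta(\eta_*)\},\qquad R'=\max_{\tau\le\eta_*-N}\{\ell_{\vartheta'}(\tau)-\ell_{\vartheta'}(\eta_*-N)\}.$$
Likelihood ratios under the true parameter are martingales with mean one. Hence each of $R$ and $R'$ exceeds 6 with probability at most $e^{-6}$. By (17), the event
$$\mathcal A=\{\rho_n\le1-c,\ R\le6,\ R'\le6\}\in\mathcal G$$
has probability at least $1/25$ for large $n$.

For $x\in[0,1]$, put
$$g_n(x)=\ell_\vartheta(\eta_*-\lfloor xN\rfloor)-\ell_\vartheta(\eta_*)=\sum_{t=\eta_*-\lfloor xN\rfloor}^{\eta_*-1}\Big\{\kappa\epsilon_tv^\top X_t-\frac{\kappa^2}2(v^\top X_t)^2\Big\}.$$
Define $g_n'$ in the same way from $\vartheta'$. The quadratic parts converge uniformly to $-x/2$ in probability. Given $\mathcal G$, the linear parts form a centred bivariate Gaussian process with independent increments.

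The pairs $(\epsilon_t,\epsilon_t')_{t<\eta_*}$ are exchangeable, since the posterior is symmetric in these observations. Also $E(\epsilon_t\epsilon_t')^2\le3$. By the variance formula for sampling without replacement, a sum of $j$ terms $\epsilon_t\epsilon_t'-\overline{\epsilon\epsilon'}$ has second moment at most $3j$. The conditional covariance of the linear parts at $x$ is therefore
$$x\begin{pmatrix}1&\rho_n\\\rho_n&1\end{pmatrix}+o_P(1).$$
The error is uniform in $x$, because these covariance matrices increase with $x$.

Thus, on $\mathcal A$, the conditional law of $(g_n,g_n')$ approaches, in probability, the following compact family of laws: pairs of standard Brownian motions with drift $-1/2$ and correlation $\rho\in[-1,1-c]$.

Consider the open set of pairs of paths
$$\mathcal B=\Big\{(g,g'):\ g(1)>\max\big(6,\ \sup_{[0,1/2]}g\big),\quad\sup_{[1/4,1]}g'<-6\Big\}.$$
It contains the pair $(30x-x/2,\ -30x-x/2)$. This pair lies in the support of every law in the family, including the one with $\rho=-1$. So each of these laws gives $\mathcal B$ positive probability. By lower semicontinuity and compactness, that probability is bounded below uniformly in $\rho$. Consequently
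$$\liminf_nP\big(\mathcal A\cap\{(g_n,g_n')\in\mathcal B\}\big)>0.$$

On this event, $R\le6$ forces $\eta^\circ(\vartheta)<\eta_*-N/2$. Likewise, $R'\le6$ and $g_n'(0)=0$ force $\eta^\circ(\vartheta')>\eta_*-N/4$. The two estimators differ by more than $N/4$, which contradicts (16). ∎

## 8. Scope

Theorem 3 concerns vanishing jumps with $\Delta\asymp n$. I do not claim that the term $d\log(n/\Delta_j)$ in (S1), or the memory conditions under slower than geometric decay, are optimal. The lower bound excludes the oracle law; it does not exclude every kind of valid inference, as Theorem 1(v) illustrates.

The estimator is randomised and differs from the one in [1], so these results do not decide whether that particular estimator needs (1). As in [1], the tuning uses the sparsity and the constants in the assumptions.
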